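\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}

\title[A linear proof of the singular AH positive mass theorem]
{A linear proof of the positive mass theorem for singular
asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

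\begin{abstract}
Working only with the linear operator $-\Delta+n$, we give a short proof of the
positive mass theorem of Shi, Sun and Wang for singular asymptotically
hyperbolic manifolds with arbitrary ends. The proof needs none of their Ricci,
RCD, spin or $L^2$ hypotheses, and it shows that in the equality case the
regular part has constant curvature $-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Asymptotically hyperbolic ends and singularities}

The positive mass theorem (PMT) for an asymptotically hyperbolic (AH) manifold
says that the scalar curvature bound $R_g\ge -n(n-1)$ forces the
energy-momentum vector to be future causal, and that hyperbolic space is the
only borderline case.

For spin manifolds this was proved in \cite{Wang01,CH03}, and \cite{CW22}
allowed arbitrary further ends. Without the spin assumption, the inequality in
all dimensions comes from the recent works \cite{BW26,HKLZ26,Tsang26}, the last
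of which allows arbitrary ends. In \cite{HJM20}, rigidity was deduced from the
inequality when there is a single end. On the singular side, \cite{BQ08} treated
AH metrics with corners, and \cite{HSY26,BHHSZ26,KWW26} treated asymptotically
flat spaces with small singular sets. Most recently, Shi, Sun and Wang
\cite{SSW26} proved a PMT for AH spaces having both singularities and arbitrary
ends.

The purpose of this paper is to give a simpler proof of their theorem. We first
recall the setting. Throughout, $n\ge3$ and $\gamma$ is the round metric on
$S^{n-1}\subset\mathbb R^n$.

\begin{definition}[cf.\ \cite{Wang01}]\label{def:AH}
An AH end of a Riemannian $n$-manifold is an open set $E$ whose closure is
identified with $(0,\rho_0]\times S^{n-1}$, with $\partial E=\{\rho=\rho_0\}$,
in such a way that
\[
 g=\sinh^{-2}\rho\,(d\rho^2+\gamma_\rho),\qquad
 \gamma_\rho=\gamma+\frac{\rho^n}{n}h+O(\rho^{n+1}).
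\]
Here the metrics $\gamma_\rho$ on $S^{n-1}$ depend smoothly on
$\rho\in[0,\rho_0]$. The energy and momentum of $E$ are
\[
 \cM(g)=\int_{S^{n-1}}\tr_\gamma h\,d\mu_\gamma,\qquad
 \cP(g)=\int_{S^{n-1}}\theta\,\tr_\gamma h\,d\mu_\gamma(\theta).
\]
\end{definition}

\begin{definition}[cf.\ \cite{BHHSZ26,SSW26}]\label{def:AM}
An almost manifold is a metric measure space $(M^n,d,\mu)$ with a decomposition
$M=\cR\sqcup\cS$ that has the following properties.
\begin{enumerate}
\item $\cR$ is a connected smooth $n$-manifold, with a Riemannian metric $g$
inducing the length metric of $d$ and the measure $\mu$.
\item For small $\delta$, $\mu(B_\delta(x))$ is comparable to $\delta^n$,
uniformly for $x$ in a bounded set.
\item $\mathcal H^{n-2}(\cS)=0$, and $\cS$ is a finite union of compact sets
$\cS_i$. For each $i$ there is $k_i$ such that
$0<\mathcal H^{k_i}(\cS_i)<\infty$ and
$\mathcal H^{k_i}(\cS_i\cap B_\delta(x))$ is comparable to $\delta^{k_i}$,
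uniformly for $x\in\cS_i$ and small $\delta$.
\item A local $(1,2)$-Poincar\'e inequality holds.
\end{enumerate}
As in \cite{SSW26}, we assume that outside a compact neighborhood $K$ of $\cS$,
the space $M$ consists of ends of complete Riemannian manifolds.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(M^n,d,\mu)$ be an almost manifold with an AH end $E\subset\cR$, the other
ends being arbitrary. If $R_g\ge-n(n-1)$ on $\cR$ and
$\dim_H\cS<\frac{n-2}{2}$, then
\[
 \cM(g)\ge|\cP(g)|.
\]
If equality holds, then $(\cR,g)$ has constant sectional curvature $-1$. If
equality holds and $\cS=\varnothing$, then $M$ is isometric to $\mathbb H^n$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.3]{SSW26}. There one assumes in addition that
$\Ric_g\ge-Cd(\cdot,\cS)^{-2}$ near $\cS$, or that $M$ is an RCD space. In the
equality case one concludes that $R_g=-n(n-1)$, that $\cR$ is Einstein if it is
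spin, and that $M=\mathbb H^n$ if $\cS=\varnothing$ and
$\Ric_g+(n-1)g\in L^2$. Our proof does not use the Poincar\'e inequality or the
lower volume bound in Definition \ref{def:AM} either.
\end{remark}

Like \cite{SSW26}, we take as given the mass inequality for smooth complete
manifolds, stated as Theorem \ref{thm:smooth} below. No rigidity theorem is
quoted. In \cite{SSW26}, the reduction to the smooth inequality goes through
solutions of the Yamabe equation with infinite boundary values, a removable
singularity theorem for their limit, and the smoothing of a corner. Rigidity is
then proved by two further arguments, one spinorial and one perturbative. We
replace all of this by three steps involving $L=-\Delta_g+n$.

First, if $G\ge0$ and $LG\ge0$, then the conformal factor $1+\epsilon G$
preserves the bound $R\ge-n(n-1)$, by Bernoulli's inequality. This linear way of
correcting scalar curvature is used in \cite{BQ08}. If $G$ grows fast enough at
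$\cS$, the new metric is complete, and letting $\epsilon\to0$ gives the mass
inequality. Conformal blow-up of a small set goes back to Schoen and Yau
\cite{SY88}. The closest results are in \cite{HSY26} and
\cite[Proposition 1.4]{BHHSZ26}, where a harmonic blow-up function is built from
Green's functions and Harnack inequalities on the singular space. Since a
supersolution is enough for us, we simply add up capacitary potentials, as one
does for polar sets in classical potential theory \cite{AG01}. This takes place
entirely on $\cR$ and needs only a volume bound.

Second, in the equality case $g$ minimizes a null component of the
energy-momentum, and the first variation yields a static potential $V$. This
strategy is that of Huang, Jang and Martin \cite{HJM20}, after Bartnik
\cite{Bartnik05}. We construct $V$ in advance, as a solution of $LV=0$, which
shows that it is positive, and bounded and integrable away from $E$.

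Third, with $\kappa=\Ric_g+(n-1)g$, a static potential satisfies the identity
$\divv(\kappa(\nabla V))=V|\kappa|^2$ of Shen and Wang \cite{Shen97,Wang05}; see
also \cite{CGP20,HJM20}. To integrate it one would need to control
$|\nabla\log V|$ near $\cS$ and on the arbitrary ends. The main new point of the
paper is a truncation of this identity, \eqref{eq:divX} below, which supplies
that control by itself. It gives $\kappa=0$ with a single cutoff function. The
truncation works in codimension greater than $3-\frac1{n-1}$, a threshold that
also appears in the asymptotically flat rigidity theorem of \cite{KWW26}.

\subsection{Organization of the paper}

Section \ref{sec:linear} states the smooth PMT and collects the facts about $L$
that we need. In Sections \ref{sec:blowup} and \ref{sec:PMT} we blow up the
singular set and prove the mass inequality. Sections \ref{sec:static},
\ref{sec:Ricci} and \ref{sec:hyp} show in turn that, in the equality case, the
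metric is static, Einstein and hyperbolic. The appendix contains a standard
computation on the AH end.

\section{The linearized Yamabe equation}\label{sec:linear}

In this section $(N^n,g)$ is a connected Riemannian manifold without boundary,
not necessarily complete. We write
\[
 L=-\Delta_g+n,\quad \hat R_g=R_g+n(n-1),\quad \kappa=\Ric_g+(n-1)g,\quad
 c_n=\tfrac{4(n-1)}{n-2},\quad\alpha=\tfrac{n+2}{n-2}.
\]

\subsection{The mass and the smooth theorem}

On an end $E\cong(0,\rho_0)\times S^{n-1}$ define $t$ by
$\sinh t=1/\sinh\rho$. Let $S_t$ be the level sets of $t$, and let
$b=dt^2+\sinh^2t\,\gamma$ be the hyperbolic metric. We say that a tensor on $E$
is $O(\rho^a)$ if it and each of its covariant derivatives have norm at most a
constant times $\rho^a$ near infinity. We call $E$ \emph{weakly AH} if
\[
 g-b=O(\rho^{n-1}),\qquad \hat R_g=O(\rho^{n+1}).
\]
This class is convenient because our conformal changes preserve it.

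For a unit vector $\xi\in\mathbb R^n$ let
$V_\xi=\cosh t-(\xi\cdot\theta)\sinh t$. Then
\begin{equation}\label{eq:Vxi}
 \nabla_b^2V_\xi=V_\xi b,\qquad |dV_\xi|_b=V_\xi,\qquad
 c\rho\le V_\xi\le C\rho^{-1}.
\end{equation}
With $\sigma=g-b$, the mass integral of Chru\'sciel and Herzlich \cite{CH03} of
a weakly AH end is
\begin{equation}\label{eq:mass}
 m_\xi(g)=\lim_{t\to\infty}\int_{S_t}
 \Big(V_\xi(\divv_b\sigma-d\tr_b\sigma)+(\tr_b\sigma)\,dV_\xi
 -\sigma(\nabla_bV_\xi,\cdot)\Big)(\partial_t)\,dA_b .
\end{equation}
By Lemma \ref{lem:expansion}, an AH end is weakly AH, and for such an end
\begin{equation}\label{eq:wang}
 m_\xi(g)=\cM(g)-\xi\cdot\cP(g).
\end{equation}

\begin{theorem}[\cite{Tsang26,CW22}]\label{thm:smooth}
If $(N^n,g)$ is complete, has a weakly AH end and satisfies $\hat R_g\ge0$, then
$m_\xi(g)\ge0$ for every unit vector $\xi$.
\end{theorem}

For $n\ge4$ this is Theorem 1.6 of Tsang's preprint \cite{Tsang26}, and for spin
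manifolds it is part of \cite[Theorem 1.4]{CW22}. Both allow any decay rate
greater than $n/2$, provided $\hat R_g\cosh t\in L^1(E)$, so they apply to weakly
AH ends. Neither restricts the other ends. The end $E$ is simply connected, so it
lifts isometrically to the orientation cover. Hence we may assume $N$
orientable, and then the spin case covers $n=3$.

\subsection{Conformal changes}

\begin{lemma}\label{lem:decay}
Let $E$ be weakly AH. If a smooth function $z$ lies in $L^1(E)$ or $L^2(E)$ and
$Lz=O(\rho^{n-1})$, then $z=O(\rho^{n-1})$.
\end{lemma}

\begin{proof}
The end has bounded geometry, so interior estimates on unit balls show that
$z\to0$ at infinity. Since $L\rho^{n-1}=(n+o(1))\rho^{n-1}$, the maximum
principle gives $|z|\le C\rho^{n-1}$ near infinity. Schauder estimates give the
same bound for the derivatives.
\end{proof}

Let $w>-1$ be smooth, $u=1+w$ and $\tilde g=u^{4/(n-2)}g$. Since
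$nc_n=n(n-1)(\alpha-1)$, the formula
$u^\alpha R_{\tilde g}=-c_n\Delta_gu+R_gu$ can be written as
\begin{equation}\label{eq:conf}
 u^\alpha\hat R_{\tilde g}
 =c_nLw+u\hat R_g+n(n-1)\big((1+w)^\alpha-1-\alpha w\big)
 \ \ge\ c_nLw+u\hat R_g .
\end{equation}
Let $\bar V_\xi$ be a smooth nonnegative function on $N$ that is supported in $E$
and equals $V_\xi$ near infinity.

\begin{lemma}\label{lem:masschange}
Let $E$ be weakly AH for $g$. Suppose that $w=O(\rho^{n-1})$ and that $Lw=0$
near the infinity of $E$. Then $E$ is weakly AH for $\tilde g$, and
\[
 m_\xi(\tilde g)=m_\xi(g)+c_n\int_E\big(\bar V_\xi Lw-wL\bar V_\xi\big)\,d\mu_g .
\]
\end{lemma}

\begin{proof}
We have $\tilde g-g=\frac4{n-2}wb+O(\rho^{2n-2})$. The equality in
\eqref{eq:conf} gives $\hat R_{\tilde g}=O(\rho^{n+1})$, because $2n-2\ge n+1$.
So $E$ is weakly AH for $\tilde g$. Inserting $\frac4{n-2}wb$ in \eqref{eq:mass}
gives
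\[
 c_n\int_{S_t}(w\,\partial_tV_\xi-V_\xi\,\partial_tw)\,dA_b .
\]
The area of $S_t$ is of order $\rho^{1-n}$. Hence the remainder
$O(\rho^{2n-2})$ contributes at most $C\rho^{n-2}$, and so does replacing the
normal and area element of $b$ by those of $g$. Green's formula now gives the
claim. The integral over $E$ converges since $L\bar V_\xi=O(\rho^{n-2})$ by
\eqref{eq:Vxi}.
\end{proof}

\subsection{The first variation of the mass}

Let $H^1_0$ be the completion of $C_c^\infty(N)$ for the inner product
\[
 Q(u,v)=\int_N\langle\nabla u,\nabla v\rangle+nuv,\qquad Q(u):=Q(u,u).
\]
For smooth $f\in L^2(N)$ there is a unique $u\in H^1_0$ with $Lu=f$, which we
denote by $L^{-1}f$. Let $\Omega_i$ be an exhaustion of $N$ by smooth precompact
domains. The solution of $Lu_i=f$ in $\Omega_i$ with zero boundary values is the
$Q$-orthogonal projection of $u$ onto $H^1_0(\Omega_i)$. So $u_i\to u$ in
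$H^1_0$, and hence smoothly on compact sets. In particular
$|L^{-1}f|\le\frac1n\sup|f|$, by the maximum principle.

\begin{lemma}\label{lem:V}
Let $E$ be an AH end and $\xi$ a unit vector. There is a smooth function $V>0$ on
$N$ such that
\begin{enumerate}
\item $LV=0$ on $N$, and $V=V_\xi+O(\rho^{n-1})$ on $E$;
\item $V$ is bounded and integrable on $N\setminus E$;
\item if $f\in C_c^\infty(N)$ and $w=c_n^{-1}L^{-1}f$, then for small $\tau$ the
end $E$ is weakly AH for $(1+\tau w)^{4/(n-2)}g$, and
\[
 m_\xi\big((1+\tau w)^{4/(n-2)}g\big)=m_\xi(g)+\tau\int_NfV .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Here $g-b=O(\rho^n)$, so $L\bar V_\xi=O(\rho^{n-1})$, which lies in $L^2$. Put
$z=-L^{-1}(L\bar V_\xi)$ and $V=\bar V_\xi+z$. Lemma \ref{lem:decay} gives (1).

The function $V$ is the limit of the solutions of $LV_i=0$ in $\Omega_i$ with
$V_i=\bar V_\xi$ on $\partial\Omega_i$. We may assume
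$\partial E\subset\Omega_i$. The maximum principle gives $V_i\ge0$, and then
$V>0$ by (1) and the strong maximum principle. On $\partial\Omega_i\setminus E$
the function $V_i$ vanishes, so its outward normal derivative there is
nonpositive. Therefore
\[
 \sup_{\Omega_i\setminus E}V_i\le\max_{\partial E}V_i,\qquad
 n\int_{\Omega_i\setminus E}V_i=\int_{\Omega_i\setminus E}\Delta V_i
 \le\int_{\partial E}|\nabla V_i| .
\]
The right-hand sides converge as $i\to\infty$, and (2) follows.

In (3), $w$ is bounded, and $w=O(\rho^{n-1})$ by Lemma \ref{lem:decay}. Since
$w,z\in H^1_0$, we have $-c_n\int wL\bar V_\xi=c_nQ(w,z)=\int fz$. Now apply
Lemma \ref{lem:masschange} to $\tau w$.
\end{proof}

\section{Singular manifolds with an AH end}\label{sec:singular}

We will use only the following properties of the regular part.

\begin{definition}\label{def:adm}
A connected Riemannian manifold $(N^n,g)$ with a weakly AH end $E$ is admissible
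if there is a Lipschitz function $r:N\to(0,1]$, equal to $1$ on $E$, such that
\begin{itemize}
\item[(A1)] the sets $\{\delta\le r\le\frac12\}$, $\delta>0$, are compact, and so
is every closed bounded set on which $\inf r>0$;
\item[(A2)] $\Vol\{r\le\delta\}\le C\delta^p$ for small $\delta$, where
$p>\frac{n+2}2$ is fixed.
\end{itemize}
\end{definition}

Conditions (A1) and (A2) persist when $g$ is replaced by a uniformly equivalent
metric.

\begin{lemma}\label{lem:adm}
In the setting of Theorem \ref{thm:main}, $(\cR,g)$ is admissible.
\end{lemma}

\begin{proof}
If $\cS=\varnothing$, take $r\equiv1$. Otherwise choose $\delta_0>0$ so that the
closed $\delta_0$-neighborhood of $\cS$ lies in $K$ and misses $E$, and let
$r=\min\{1,d(\cdot,\cS)/\delta_0\}$. This is Lipschitz for $g$, since $d\le d_g$.
Because $K$ is compact and the ends are complete, $g$-bounded subsets of $\cR$
are precompact in $M$, and (A1) follows.

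Let $k=\dim_H\cS$, so that $k_i\le k$. By Definition \ref{def:AM}(3), a maximal
$\delta$-separated subset of $\cS_i$ has at most
$C\delta^{-k_i}\le C\delta^{-k}$ points. The balls of radius $3\delta$ about
these points cover the closed $\delta$-neighborhood of $\cS_i$, and each has
measure at most $C\delta^n$. So (A2) holds with $p=n-k>\frac{n+2}2$.
\end{proof}

From now on $(N,g)$ is admissible.

\subsection{Blowing up the singular set}\label{sec:blowup}

\begin{proposition}\label{prop:G}
There is a smooth function $G\ge0$ on $N$ such that $LG\ge0$ on $N$, $LG=0$ and
$G=O(\rho^{n-1})$ on $E$, and $(1+\epsilon G)^{4/(n-2)}g$ is complete for every
$\epsilon>0$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Capacitary potentials.} Let $\delta_j=2^{-j}$, with $j$ large.
By (A1) there is a compact set $D_j$ with smooth boundary such that
\[
 \{\delta_{j+1}\le r\le\delta_j\}\subset D_j\subset\{\delta_{j+2}<r<\delta_{j-1}\}.
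\]
Let $u_j$ minimize $Q$ among the functions in $H^1_0$ that equal $1$ on $D_j$.
Then $0\le u_j\le1$ by truncation, $Lu_j=0$ outside $D_j$, and $u_j$ is
continuous by boundary regularity. As a competitor take the piecewise linear
function of $r$ that is $1$ on $[\delta_{j+2},\delta_{j-1}]$ and $0$ outside
$[\delta_{j+3},\delta_{j-2}]$. By (A2), this gives $Q(u_j)\le C\delta_j^{p-2}$.

For $0<\lambda<1$, the function $v=\min\{u_j/\lambda,1\}$ is also a competitor,
so
\[
 Q(u_j)=Q(u_j,v)\ge n\int_Nu_jv .
\]
Letting $\lambda\to0$ gives $\|u_j\|_{L^1}\le C\delta_j^{p-2}$. Since
$p>\frac{n+2}2$, it follows that
\begin{equation}\label{eq:sum}
 \sum_j\delta_j^{-\frac{n-2}2}\|u_j\|_{L^1}<\infty .
\end{equation}

\textbf{Step 2: Smoothing and summing.} Fix a smooth concave function $\phi$ on
$[0,1]$ with $\phi(x)=x$ for $x\le\frac14$ and $\phi(x)=\frac12$ for
$x\ge\frac34$. Then $\phi(u_j)=\frac12$ near $D_j$, while outside $D_j$
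\[
 L\phi(u_j)=n\big(\phi(u_j)-u_j\phi'(u_j)\big)-\phi''(u_j)|\nabla u_j|^2\ge0 .
\]
So $\phi(u_j)$ is a smooth supersolution on $N$. Define
\[
 G=\sum_{j\ge j_0}\delta_j^{-\frac{n-2}2}\phi(u_j).
\]
Let $U$ be either $E$ or a precompact open set. For large $j$, the equation
$Lu_j=0$ holds on a fixed neighborhood of $\bar U$. Interior estimates then give
$\|u_j\|_{C^m(U)}\le C_{m,U}\|u_j\|_{L^1}$ for every $m$. In particular
$\phi(u_j)=u_j$ on $U$ for large $j$, and we choose $j_0$ so that this holds on
$E$ for all $j\ge j_0$. By \eqref{eq:sum}, the series converges in $C^m(U)$ and
in $L^1(N)$. Hence $G$ is smooth, $LG\ge0$ on $N$, and $LG=0$ on $E$. Lemma
\ref{lem:decay} gives $G=O(\rho^{n-1})$.

\textbf{Step 3: Completeness.} Suppose that a divergent path has finite length
for the new metric. Then it has finite $g$-length, so $\inf r=0$ along it by
(A1). It therefore crosses the shell $\{\delta_{j+1}<r<\delta_j\}$ for all large
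$j$. Each crossing has $g$-length at least $c\delta_j$, and on the shell
$(1+\epsilon G)^{2/(n-2)}\ge(\epsilon/2)^{2/(n-2)}\delta_j^{-1}$. So the new
lengths of the crossings are bounded below independently of $j$, which is a
contradiction.
\end{proof}

\subsection{Proof of the mass inequality}\label{sec:PMT}

\begin{proposition}\label{prop:PMT}
If $(N,g)$ is admissible and $\hat R_g\ge0$, then $m_\xi(g)\ge0$ for every unit
vector $\xi$.
\end{proposition}

\begin{proof}
The metric $g_\epsilon=(1+\epsilon G)^{4/(n-2)}g$ is complete, and
$\hat R_{g_\epsilon}\ge0$ by \eqref{eq:conf}. By Lemma \ref{lem:masschange}, $E$
is weakly AH for $g_\epsilon$, and $m_\xi(g_\epsilon)-m_\xi(g)$ is a fixed
multiple of $\epsilon$. Apply Theorem \ref{thm:smooth} and let $\epsilon\to0$.
\end{proof}

In the next three subsections we assume that $(N,g)$ is admissible, that $E$ is
an AH end, that $\hat R_g\ge0$, and that $m_\xi(g)=0$ for some unit vector $\xi$.
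Let $V$ be the function given by Lemma \ref{lem:V} for this $\xi$.

\subsection{Proof of scalar rigidity and staticity}\label{sec:static}

\begin{proposition}\label{prop:static}
We have $\hat R_g=0$ and $\nabla^2V=V(g+\kappa)$ on $N$.
\end{proposition}

\begin{proof}
Let $\beta$ be a smooth compactly supported symmetric $2$-tensor, let
$f\in C_c^\infty(N)$, and set
\[
 w=c_n^{-1}L^{-1}f,\qquad g_\tau=(1+\tau w)^{\frac4{n-2}}(g+\tau\beta).
\]
Since $w$ is bounded, $g_\tau$ is uniformly equivalent to $g$ for small $\tau$.
The tensor $\beta$ does not affect the asymptotics. So by Lemma \ref{lem:V}(3),
$g_\tau$ is admissible and $m_\xi(g_\tau)=\tau\int fV$. Proposition
\ref{prop:PMT} now shows:
\begin{equation}\label{eq:test}
 \text{if $\hat R_{g_\tau}\ge0$ for small $\tau>0$, then }\int_NfV\ge0 .
\end{equation}

Suppose $\hat R_g>0$ somewhere. Take $\beta=0$ and a nonzero $f\le0$ supported in
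$\{\hat R_g>0\}$. For small $\tau>0$ we have $\tau f+(1+\tau w)\hat R_g\ge0$, so
$\hat R_{g_\tau}\ge0$ by \eqref{eq:conf}. As $V>0$, this contradicts
\eqref{eq:test}. Thus $\hat R_g=0$.

Now let $\beta$ be arbitrary, and let
$DR(\beta)=-\Delta\tr\beta+\divv\divv\beta-\langle\Ric_g,\beta\rangle$ be the
linearized scalar curvature. Choose $0\le\varphi\in C_c^\infty(N)$ with
$\varphi=1$ on $\supp\beta$, and take $f=\epsilon\varphi-DR(\beta)$ with
$\epsilon>0$. Outside $\supp\beta$ we have $f\ge0$, so $\hat R_{g_\tau}\ge0$
there by \eqref{eq:conf}. On the compact set $\supp\beta$,
\[
 \hat R_{g_\tau}=\tau\big(c_nLw+DR(\beta)\big)+O(\tau^2)
 =\tau\epsilon+O(\tau^2),
\]
which is positive for small $\tau>0$. Hence \eqref{eq:test} gives
$\int V\,DR(\beta)\le\epsilon\int V\varphi$. Letting $\epsilon\to0$, and then
replacing $\beta$ by $-\beta$, we get $\int V\,DR(\beta)=0$ for all $\beta$. This
means that $\nabla^2V-(\Delta V)g-V\Ric_g=0$. Since $\Delta V=nV$, the proof is
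complete.
\end{proof}

\subsection{Proof of Ricci rigidity}\label{sec:Ricci}

\begin{proposition}\label{prop:Einstein}
We have $\kappa=0$ on $N$.
\end{proposition}

\begin{proof}
Set $Y=\nabla\log V$ and $s=|Y|^2$, and regard $\kappa$ as an endomorphism. Since
$\hat R_g=0$, the tensor $\kappa$ is trace-free, and it is divergence-free by the
Bianchi identity. Proposition \ref{prop:static} then gives
\begin{equation}\label{eq:basic}
 \divv(V\kappa Y)=V|\kappa|^2,\qquad \divv(VY)=nV,\qquad
 \nabla s=2\kappa Y-2(s-1)Y .
\end{equation}
Because $\kappa$ is symmetric and trace-free, we also have
\begin{equation}\label{eq:kato}
 |\kappa Y|^2\le\tfrac{n-1}n\,s\,|\kappa|^2 .
\end{equation}

\textbf{Step 1: A truncated divergence identity.} For $n\ge3$ we have
$4-\frac n{n-1}\le\frac{n+2}2<p$. So we can fix a number $a$ with
\[
 0<a<\frac n{2(n-1)}\le\frac34,\qquad q:=4-2a<p .
\]
Note that $q>2$. With $\Lambda=4n+4$, define
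\[
 \psi(s)=\min\{1,(\Lambda/s)^a\},\qquad \chi(s)=\int_0^s(x-1)\psi'(x)\,dx,\qquad
 X=V\big(\psi(s)\,\kappa Y+\chi(s)\,Y\big).
\]
The vector field $X$ is locally Lipschitz, and it equals $\kappa(\nabla V)$ where
$s\le\Lambda$. We compute its divergence from \eqref{eq:basic}. The terms
containing $\langle\kappa Y,Y\rangle$ cancel, because $\chi'=(s-1)\psi'$, and we
find
\begin{equation}\label{eq:divX}
 V^{-1}\divv X=\psi|\kappa|^2+2\psi'|\kappa Y|^2+n\chi-2s(s-1)^2\psi'
\end{equation}
almost everywhere. (On $\{s=\Lambda\}$ we have $\nabla s=0$ almost everywhere,
and we read $\psi'=0$ there.)

Where $s\le\Lambda$, the right-hand side is $|\kappa|^2$. Where $s>\Lambda$, we
have $s\psi'=-a\psi$ and
\[
 |\chi|\le a\int_0^s(\Lambda/x)^a\,dx=\frac a{1-a}\,s\psi\le4as\psi .
\]
There, by \eqref{eq:kato}, the first two terms in \eqref{eq:divX} add up to at
least $\big(1-\frac{2a(n-1)}n\big)\psi|\kappa|^2$. The last two add up to at least
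$a\psi\big(2(s-1)^2-4ns\big)\ge a\psi s^2$. Hence there is $c>0$ such that
\begin{equation}\label{eq:lower}
 \divv X\ge cVD,\qquad\text{where}\quad
 D:=\psi(s)\big(|\kappa|^2+s^2\,\mathbf 1_{\{s>\Lambda\}}\big).
\end{equation}
The bound on $\chi$ also gives $|X|\le4V(s\psi D)^{1/2}$. If $s\le\Lambda$, then
$s\psi\le\Lambda$. If $s>\Lambda$, then $s\psi=\Lambda^as^{1-a}$ and
$D\ge\Lambda^as^{2-a}$, so $s\psi\le CD^{(1-a)/(2-a)}=CD^{1-2/q}$. Therefore
\begin{equation}\label{eq:upper}
 |X|\le CV\big(D^{1/2}+D^{1-1/q}\big).
\end{equation}

\textbf{Step 2: The flux at infinity.} By Lemma \ref{lem:V}(1), \eqref{eq:Vxi}
and $g-b=O(\rho^n)$, both $V/V_\xi$ and $|\nabla V|/V_\xi$ tend to $1$ at the
infinity of $E$. So $s\to1$, and $X=\kappa(\nabla V)$ near infinity. Moreover,
$\nabla V$ differs from $\rho^{-1}(1-\xi\cdot\theta)\partial_t$ by a bounded
vector field. Lemma \ref{lem:expansion} therefore gives
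\begin{equation}\label{eq:flux}
 \lim_{T\to\infty}\int_{S_T}\langle X,\partial_t\rangle
 =-\frac{n-2}2\int_{S^{n-1}}(1-\xi\cdot\theta)\tr_\gamma h\,d\mu_\gamma
 =-\frac{n-2}2\,m_\xi(g)=0 .
\end{equation}
This is a case of the known expression of the mass through the Ricci tensor
\cite{Herzlich16}.

\textbf{Step 3: Integration.} For small $\delta>0$ let
\[
 \eta=\min\big\{1,\ (r/\delta-1)_+,\ (2-\delta\dist_g(\cdot,E))_+\big\}.
\]
Then $\eta=1$ on $E$, and $\supp\eta\setminus E$ is compact by (A1). Let $N_T$ be
$N$ with the part $\{t>T\}$ of $E$ removed. The divergence theorem for $\eta^qX$,
together with \eqref{eq:lower} and \eqref{eq:upper}, gives
\[
 c\int_{N_T}\eta^qVD\le\int_{S_T}\langle X,\partial_t\rangle
 +C\int_{N_T}V\eta^{q-1}|\nabla\eta|\big(D^{1/2}+D^{1-1/q}\big).
\]
By Young's inequality, the last term is at most
$\frac c2\int_{N_T}\eta^qVD+C\int_NV(|\nabla\eta|^2+|\nabla\eta|^q)$. We absorb
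the first of these and let $T\to\infty$, using \eqref{eq:flux}. Now
$|\nabla\eta|\le C/\delta$ on $\{r\le2\delta\}$, $|\nabla\eta|\le\delta$
elsewhere, and $\nabla\eta=0$ on $E$. So by (A2),
\[
 \int_N\eta^qVD\le C\int_NV\big(|\nabla\eta|^2+|\nabla\eta|^q\big)
 \le C\delta^{p-q}\sup_{N\setminus E}V+C\delta^2\int_{N\setminus E}V ,
\]
with $C$ independent of $\delta$. As $\delta\to0$, the right-hand side tends to
$0$ by Lemma \ref{lem:V}(2), while $\eta\nearrow1$. Hence $D=0$ almost
everywhere, and so $\kappa=0$.
\end{proof}

\subsection{From Einstein to constant curvature}\label{sec:hyp}

\begin{proposition}\label{prop:hyp}
The metric $g$ has constant sectional curvature $-1$. If it is complete, then
$(N,g)$ is isometric to $\mathbb H^n$.
\end{proposition}

\begin{proof}
We now have $\nabla^2V=Vg$, so $|\nabla V|^2-V^2$ is constant. This function is
$O(\rho^{n-2})$ on $E$, by \eqref{eq:Vxi} and Lemma \ref{lem:V}(1), so it
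vanishes. Thus $Y=\nabla\log V$ is a unit vector field, and $\log V$ increases at
unit rate along its flow.

Put $\bar g=V^{-2}g$ and $y=1/V$. Then $\nabla^2y=2y^{-1}dy\otimes dy-yg$ and
$|dy|_g=y$, so the Hessian of $y$ with respect to $\bar g$ is
\[
 \nabla^2y-2y^{-1}dy\otimes dy+y^{-1}|dy|_g^2\,g=0 .
\]
Hence $\bar g$ is locally a product, with the flow lines of $Y$ as one factor. It
follows that the norm of the Weyl tensor, $|W|_{\bar g}=V^2|W|_g$, is constant
along these lines.

By Lemma \ref{lem:V}, the set $U=\{V>\sup_{N\setminus E}V\}$ is a nonempty open
subset of $E$. A flow line starting in $U$ stays in $U$, so it exists for all
positive time. Along it $V\to\infty$, hence $\rho\to0$, and
$V^2|W|_g\le C\rho^{n-2}\to0$. Therefore $W=0$ on $U$. Einstein metrics are real
analytic in harmonic coordinates \cite{DK81}, and $N$ is connected, so $W=0$
everywhere. Together with $\kappa=0$, this gives constant curvature $-1$.

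If $g$ is complete, the flow of $Y$ is defined for all time. It carries any loop
into $U\subset E$, and $E$ is simply connected. So $N$ is simply connected, and
it is isometric to $\mathbb H^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:adm}, $N=\cR$ is admissible. Choose a unit vector $\xi$ with
$\xi\cdot\cP(g)=|\cP(g)|$. Then $m_\xi(g)=\cM(g)-|\cP(g)|$ by \eqref{eq:wang},
and this is nonnegative by Proposition \ref{prop:PMT}. If it is zero, Proposition
\ref{prop:hyp} gives the remaining assertions, since $g$ is complete when
$\cS=\varnothing$.
\end{proof}

\section{Appendix}

\subsection{Curvature and mass of an AH end}

\begin{lemma}\label{lem:expansion}
On an AH end, $g-b$, $\kappa$ and the Weyl tensor are $O(\rho^n)$, and
\[
 \kappa(\partial_t,\partial_t)=-\tfrac{n-2}2\rho^n\tr_\gamma h+O(\rho^{n+1}),
 \qquad\hat R_g=O(\rho^{n+1}),\qquad m_\xi(g)=\cM(g)-\xi\cdot\cP(g).
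\]
\end{lemma}

\begin{proof}
We have $g=dt^2+\sinh^2t\,\gamma_\rho$ and
$\partial_t=-\sinh\rho\,\partial_\rho$. So $\sigma=g-b=O(\rho^n)$, and the
curvature tensors of $g$ and $b$ differ by $O(\rho^n)$. The shape operator and
the scalar curvature of $S_t$ are
\[
 A=\coth t\,\mathrm{Id}-\tfrac12\rho^n\gamma^{-1}h+O(\rho^{n+1}),\qquad
 R_{S_t}=\frac{(n-1)(n-2)}{\sinh^2t}+O(\rho^{n+1}).
\]
The Riccati equation $\Ric_g(\partial_t,\partial_t)=-\partial_t\tr A-|A|^2$ gives
the formula for $\kappa(\partial_t,\partial_t)$. In the Gauss equation
\[
 R_g=R_{S_t}+2\Ric_g(\partial_t,\partial_t)-(\tr A)^2+|A|^2,
\]
the coefficient of $\rho^n\tr_\gamma h$ is $-(n-2)+(n-1)-1=0$. Hence
$\hat R_g=O(\rho^{n+1})$.

Finally, $\sigma(\partial_t,\cdot)=0$, so
$(\divv_b\sigma)(\partial_t)=-\coth t\,\tr_b\sigma$. Also
$\tr_b\sigma=\frac1n\rho^n\tr_\gamma h+O(\rho^{n+1})$. The integrand in
\eqref{eq:mass} is therefore
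$\rho^{n-1}(1-\xi\cdot\theta)\tr_\gamma h+O(\rho^n)$, while
$dA_b=\sinh^{1-n}\rho\,d\mu_\gamma$. This gives the formula for $m_\xi(g)$.
\end{proof}

\end{document}
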